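# Provable Convergence and Acceleration of Feedback-Based Quantum Algorithms through Exponential Time Rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time rescaling has been observed numerically to shorten the circuits of the Feedback Quantum Algorithm (FQA) and of its optimization variant, FALQON. We introduce exponentially rescaled versions, ETR-FQA and ETR-FALQON, which use the same layers and measure the same observable. We prove that they lower the energy at every feedback layer and reach energy error $\epsilon$ at a depth polynomial in the Hamiltonian norms, the inverse annealing gap and $\ln(1/\epsilon)$. The guarantee tolerates inverse-polynomial measurement errors. We also construct gapped instances on which feedback of bounded gain needs $\epsilon^{-\Omega(1)}$ layers for every increasing rescaling with bounded steps, if the energy stays below its initial value. This covers the standard, time-rescaled and hybrid second-order algorithms, so the worst-case dependence of depth on precision improves exponentially. As applications, ETR-FALQON converges on every weighted MaxCut instance, and ETR-FQA has polynomial depth in the Ising and strong-field regimes of the ANNNI model.

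## I. Introduction

Circuit depth largely decides whether a quantum algorithm for optimization or state preparation can be run. Variational methods [1] keep circuits short but leave a difficult parameter search to a classical computer. FALQON [2,3] and its extension to ground states, the FQA [4], avoid that search by computing each new layer from a measurement of the previous state. Their circuits, however, are long.

Several remedies have been explored. Rattighieri, Pexe, Bernardo and Fanchini [5] combined feedback with the time rescaling of Ref. [6]. Their TR-FALQON and TR-FQA converged faster in simulations of MaxCut and saved hundreds of layers for the ANNNI model. Arai *et al.* [7] proposed a second-order law, capped by the first-order one. Bertuzzi *et al.* [8] recently merged the two ideas into TR-Hy-FALQON. Other proposals use counterdiabatic terms [9], gradient steps [10] or line searches [11]. The depth reductions in these works are established numerically.

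Much less has been proved. The usual sufficient conditions for convergence of Lyapunov control fail for MaxCut [3], and without them trajectories typically miss the target [12]. Control theory repairs this with an adiabatic reference [13] or an implicit Lyapunov function [14], both built from eigenvectors that an algorithm does not know. Gradient-flow algorithms have convergence rates [15], but they need generators that depend on the current state. A resemblance between FALQON and quantum annealing has been studied numerically [3,16]. To our knowledge, no general bound is known on the depth at which a feedback circuit reaches the ground state.

Here we obtain such a bound by choosing a new rescaling function and a new gain within the framework of Ref. [5]. We then prove that the gain used in Refs. [2,4,5,7,8] cannot match it. The upper bound is a nonlinear adiabatic theorem. Unlike earlier ones [17], it concerns a dissipative feedback loop, and its constants are polynomial in the inverse gap. Its proof uses Neishtadt's analytic iteration [18] and the classical method of averaging.

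Section II reviews the FQA, and Sec. III derives the new rescaling. Section IV presents the two test problems. Section V states and applies the results, and Sec. VI concludes. The proofs are in the appendices.

## II. Quantum Lyapunov Control and Feedback Quantum Algorithm

Let $H_p$ be the problem Hamiltonian, with lowest eigenvalue $E_0$, and let $H_d$ be the driver. For a given state define
$$J=\langle H_p\rangle,\qquad D=\langle H_d\rangle,\qquad A=\langle i[H_d,H_p]\rangle .$$
Under a Hamiltonian $uH_p+\lambda H_d$,
$$\dot J=\lambda A,\qquad \dot D=-uA. \tag{1}$$
Lyapunov control gives $\lambda$ the sign of $-A$, so that $J$ decreases. The corresponding circuit is
$$|\psi_k\rangle=e^{-i\theta_kH_d}e^{-i\gamma_kH_p}|\psi_{k-1}\rangle . \tag{2}$$
The standard FQA takes $\gamma_k=\Delta t$ and $\theta_k=-\Delta t\,A_{k-1}$, where $A_{k-1}$ is measured on $|\psi_{k-1}\rangle$.

The computation begins in the nondegenerate ground state $|\phi_0\rangle$ of $H_d$, which we assume is not an eigenvector of $H_p$. We shift both Hamiltonians and scale $H_p$ so that
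$$H_d|\phi_0\rangle=0,\qquad \langle\phi_0|H_p|\phi_0\rangle=0,\qquad \langle\phi_0|H_pH_d^{-1}H_p|\phi_0\rangle=1. \tag{3}$$
The Hilbert space is finite dimensional. It may be replaced throughout by a common invariant subspace containing $|\phi_0\rangle$, such as a symmetry sector.

## III. Time Rescaling Method

The substitution $t=f(\tau)$ multiplies $H_p+\tilde\beta H_d$ by $u=\dot f(\tau)$. Reference [5] noted that $\tilde\beta=-\omega\,G(\dot f)A$ is a Lyapunov law for any positive $\omega$ and $G$. With $u_k=\dot f(k\Delta\tau)$, the angles are
$$\gamma_k=u_k\Delta\tau,\qquad \theta_k=\tilde\beta_k\gamma_k,\qquad \tilde\beta_k=-\omega\,G(u_k)A_{k-1}. \tag{4}$$
That work chose $G=1/\dot f$. The gain $|\theta_k/A_{k-1}|=\omega\Delta\tau$ is then constant, whatever $f$ is.

A heuristic calculation suggests a better choice. Suppose that the state stays near the ground state of $H_p+\beta H_d$ with $\beta=\tilde\beta$, and let $\chi(\beta)=-dD/d\beta$ be the susceptibility of that ground state. Equation (1) gives $dD/\beta=\dot f\,d\tau/(\omega G)$, and hence
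$$\int_\beta^\infty\frac{\chi(\beta')}{\beta'}\,d\beta'=\int^\tau\frac{\dot f}{\omega G}\,d\tau' . \tag{5}$$
By Eq. (3), the left side behaves as $2/(3\beta^3)$ at large $\beta$. If $\dot f(0)=1$, as in Ref. [5], then $\beta\propto\tau^{-1/3}$ at early times, and this singular start is not adiabatic. If instead $\dot f\propto e^{\eta\tau}$ and $G=1/\dot f^{\,2}$, then $u\beta$ is initially constant. The rescaled Hamiltonian then varies slowly from the outset.

### A. Exponentially Time-Rescaled Feedback Quantum Algorithm

Fix a target error $0<\epsilon\le1$, a rate $0<\eta<1$, and a bound $M\ge1$ on $\|H_p\|$ and $\|H_d\|$. ETR-FQA is the circuit (2), (4) with
$$f(\tau)=\frac{u_0}{\eta}\left(e^{\eta\tau}-1\right),\qquad G=\frac1{\dot f^{\,2}},\qquad \Delta\tau=\eta^4,\qquad u_0=(\eta\epsilon)^4, \tag{6}$$
and
$$\omega=\frac{1}{2\eta\langle x|H_d|x\rangle},\qquad |x\rangle=-(H_d-i\eta)^{-1}H_p|\phi_0\rangle . \tag{7}$$
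It stops after the first feedback layer with $\tilde\beta_k\le\epsilon/(4M)$. For optimization problems we call it ETR-FALQON.

The feedback starts from a seed $|\psi_0\rangle\approx|\phi_0\rangle+u_0|x\rangle$. If $H_p|\phi_0\rangle$ is an eigenvector of $H_d$ with eigenvalue 1, one layer applied to $|\phi_0\rangle$ prepares the seed, and
$$\gamma_0=\frac{u_0}{\sqrt{1+\eta^2}},\qquad \theta_0=\frac\pi2-\arctan\eta,\qquad \omega=\frac{1+\eta^2}{2\eta}. \tag{8}$$
Otherwise we use $\lceil3\eta^{-5}\ln(1/\eta)\rceil$ preliminary layers, indexed by $k\le0$, with $\gamma_k=u_k\Delta\tau$ and $\theta_k=\Delta\tau$.

Since $\omega\approx1/(2\eta)$, Eq. (5) predicts that the control follows the curve $\beta(u)$ defined by
$$\int_{\beta(u)}^\infty\frac{\chi(\beta')}{\beta'}\,d\beta'=\frac23u^3 . \tag{9}$$
The algorithm is given neither $\chi$ nor this curve.

## IV. Applications to Optimization and State Preparation

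We take the two problems of Ref. [5], on $L$ qubits, with
$$H_d=\frac14\sum_j(1-\sigma_j^x),\qquad |\phi_0\rangle=|+\rangle^{\otimes L}.$$
In both, $H_p|\phi_0\rangle$ is a unit vector with exactly two spins flipped in the $x$ basis. Thus Eqs. (3) and (8) apply, and a single seed layer suffices.

### A. MaxCut

For a graph with edge set $E$ and weights $w_{ij}$, the maximum cuts are the ground states of
$$H_p=\Big(\sum_{ij\in E}w_{ij}^2\Big)^{-1/2}\sum_{ij\in E}w_{ij}\,\sigma_i^z\sigma_j^z .$$
We may take $M=L$.

### B. ANNNI Model

In the form used in Ref. [5], on a ring of $L\ge5$ sites,
$$H_A=-\sum_j\left(\sigma_j^z\sigma_{j+1}^z-\kappa\,\sigma_j^y\sigma_{j+2}^y+g\,\sigma_j^x\right),\qquad H_p=\frac{H_A+gL}{\sqrt{L(1+\kappa^2)}} .$$

## V. Results

### A. Convergence and Circuit Depth

Let $H(s)=(1-s)H_d+sH_p$, which is proportional to $H_p+\beta H_d$ for $\beta=(1-s)/s$. Put $\beta_f=\epsilon/(8M)$ and $s_f=1/(1+\beta_f)$. Assume that for $0\le s\le s_f$ the ground state $|\phi_s\rangle$ of $H(s)$ is nondegenerate, with gap at least $\Delta$. Define
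$$\Lambda=\max\{2,\ M,\ 1/\Delta,\ \ln(1/\epsilon)\}.$$

**Theorem 1.** *There is an absolute constant $c_1$ such that the following hold for every $\eta\le\Lambda^{-c_1}$.*

1. *ETR-FQA stops with $J\le E_0+\epsilon$ after at most $9\eta^{-5}\ln[1/(\eta\epsilon)]$ layers, including the seed.*
2. *Every feedback layer strictly lowers $J$.*
3. *The control satisfies $|\tilde\beta_k/\beta(u_k)-1|\le\sqrt\eta$, with $\beta(u)$ given by Eq. (9).*

*These statements remain true if each $A_k$ is replaced by any estimate with error at most $\eta^9\epsilon^5$.*

The proof is in Appendix A. With $\eta=\Lambda^{-c_1}$ the depth is $\mathrm{poly}(M,1/\Delta,\ln(1/\epsilon))$. No condition is placed on the excited levels or on the overlap of $|\phi_0\rangle$ with the target.

For Hamiltonians given by polynomially many Pauli terms of polynomial size, Hoeffding's inequality and a union bound show that $\mathrm{poly}(L,1/\Delta,1/\epsilon)$ measurements supply all the estimates with high probability.

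Item 3 makes the connection with annealing [3,16] quantitative for this algorithm. The feedback generates a schedule that slows down where the susceptibility is large. Reference [19] uses a similar principle to design open-loop schedules.

### B. Comparison with Bounded-Gain Feedback

The FQA and TR-FQA satisfy $|\theta_k|=\omega\Delta\tau|A_{k-1}|$. The hybrid second-order algorithms [7,8] never exceed the first-order angle. The next result therefore applies to all of them, for any increasing $f$ with bounded steps.

**Theorem 2.** *There is an absolute constant $c_2>0$ with the following property. Fix $h_0\ge1$. For every sufficiently small $\epsilon$ there is a pair $H_p,H_d$ of norm at most 9, with gap at least 1 for all $s\in[0,1]$, on which every circuit (2) that starts from $|\phi_0\rangle$ and obeys*
$$0\le\gamma_k\le h_0,\qquad |\theta_1|\le2,\qquad |\theta_k|\le h_0|A_{k-1}|\ \ (k\ge2),\qquad J_k\le J_0$$
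*needs more than $\epsilon^{-c_2}$ layers to reach $J\le E_0+\epsilon$. On the same pair, ETR-FQA needs $[\ln(1/\epsilon)]^{O(1)}$ layers.*

The proof is in Appendix B. The lower bound holds even if all angles are chosen with full knowledge of the instance. The condition $J_k\le J_0$ is weaker than monotonic descent, so it allows the oscillations reported in Ref. [8].

On these instances ETR-FQA can use a single seed layer, and it then meets every hypothesis except the bound on the gain. Replacing $G=1/\dot f$ is therefore essential to the improvement.

### C. Application to the MaxCut Problem

For $s<1$, the off-diagonal entries of $H(s)$ in the computational basis are nonpositive and connect all bit strings. By the Perron–Frobenius theorem the ground state is nondegenerate, so $\Delta>0$ on the compact interval $[0,s_f]$. Theorem 1 gives the following.

**Corollary 1.** *For every weighted graph and every $\epsilon$, ETR-FALQON with sufficiently small $\eta$ descends monotonically to energy error at most $\epsilon$. For an unweighted graph it returns a maximum cut with probability at least $1-\epsilon\sqrt{|E|}/2$.*

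The last statement is Markov's inequality, since distinct levels of $H_p$ differ by at least $2/\sqrt{|E|}$. The depth is polynomial on any family with inverse-polynomial gap. Even cycles are an example, since flipping alternate spins maps them to the case $\kappa=g=0$ below. On hard instances $\Delta$ may be exponentially small, and we claim no efficiency there.

### D. Application to the ANNNI Model

Up to a constant, $H(s)$ is again an ANNNI chain. Its coupling is $J_s=s/\sqrt{L(1+\kappa^2)}$ and its field is $B_s=gJ_s+(1-s)/4$.

For $\kappa=0$ and $g\ge0$, we work in the sector $\prod_j\sigma_j^x=1$, which contains $|\phi_0\rangle$ and a ground state. Its excitations consist of an even number of free fermions with energies $2(B_s^2+J_s^2-2B_sJ_s\cos p)^{1/2}$, where $p$ is an odd multiple of $\pi/L$ [20]. The gap is therefore at least
$$4(B_s+J_s)\sin\frac{\pi}{2L}\ge L^{-3/2}.$$

For general $\kappa$ we use the following result [21]. Independent gapped qubits on a graph of bounded degree keep a unique ground state, and half of their gap, under two-qubit couplings weaker than a fixed fraction of that gap. Hence there is an absolute constant $g_0\ge1$ such that $g\ge g_0(1+|\kappa|)$ implies a gap of at least $B_s\ge1/(4\sqrt L)$.

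**Corollary 2.** *Fix either $\kappa=0$ and $g\ge0$, including the critical point, or $g\ge g_0(1+|\kappa|)$. Then ETR-FQA reaches energy error $\epsilon$ in $\mathrm{poly}(L,\ln(1/\epsilon))$ layers.*

## VI. Conclusion

An exponential rescaling with $G=1/\dot f^{\,2}$ gives the FQA a depth guarantee for every gapped interpolation. Its worst-case dependence on precision is exponentially better than that of bounded-gain feedback. Up to a polynomial, it matches smooth open-loop annealing [22], while also lowering the energy at every feedback layer.

The results are asymptotic. We have not evaluated $c_1$ or $c_2$, the steps in Eq. (6) were chosen to simplify the proof, and we report no simulations. We therefore do not claim shorter circuits at the sizes tested in Refs. [5,8]. The instances of Theorem 2 are specially constructed, and that theorem does not cover methods with uncapped angles or additional drivers. Finding the best exponents, and proving a separation for MaxCut itself, remain open.

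## Appendix A: Proof of Theorem 1

We construct a reference orbit that obeys the feedback law up to an exponentially small error. We then show that it is stable and that the circuit follows it.

In this appendix $O(\cdot)$ hides a factor $\Lambda^C$ with $C$ absolute, and $b\asymp1$ means that $b$ and its inverse are $O(1)$. Finitely many such constants occur, and none depends on $\eta$. We fix $c_1$ last, so that every term $O(\eta^p)$ with $p>0$ is small.

A function is *tame* if it extends holomorphically, with bound $O(1)$, to a distance $\Lambda^{-C}$ from its real domain. For this purpose Hilbert-space vectors are treated as real vectors. By Cauchy's estimates, which do not depend on the dimension, tameness is preserved by:

- products, compositions and derivatives of fixed order;
- roots and logarithms of positive quantities $\asymp1$;
- local inversion of a map whose derivative has an $O(1)$ inverse;
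- division by $u$ of a function that vanishes at $u=0$.

The gap makes the ground-state projector and the reduced resolvent of $H(s)$ tame in $s$.

### 1. The ground-state curve

Let $Q=1-|\phi_s\rangle\langle\phi_s|$, let $E(s)$ be the ground energy, and put $R=(H(s)-E(s))^{-1}Q$ and $w_s=Q(H_d-H_p)\phi_s$. From $QH(s)\phi_s=0$ and first-order perturbation theory,
$$QH_d\phi_s=sw_s,\qquad QH_p\phi_s=-(1-s)w_s,\qquad \partial_s\phi_s=Rw_s. \tag{A1}$$
Thus $\partial_s\langle\phi_s|H_d|\phi_s\rangle=s\,m$, where $m=2\langle w_s|R|w_s\rangle$ and $m(0)=2$.

We claim that $\|w_s\|\asymp1$, and hence $m\asymp1$. In the state $\phi_s$, the standard deviation of $H(s')$ is $|s-s'|\,\|w_s\|$. The overlap $p=|\langle\phi_{s'}|\phi_s\rangle|^2$ therefore obeys $p(1-p)\Delta^2\le\|w_s\|^2$. If $\|w_s\|<\Delta/2$, continuity in $s'$ forces $p>1/2$, so $\phi_s$ is within $2\|w_s\|/\Delta$ of $\phi_0$ up to a phase. Since $\|w_s\|$ is the standard deviation of $H_d-H_p$ in $\phi_s$, it follows that $\|w_0\|=O(\|w_s\|)$. Equation (3) gives $\|w_0\|^2\ge\Delta$, which proves the claim.

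The variable $\vartheta=-\ln(1-s)$ ranges over an interval of length $O(1)$, and $s/\vartheta\asymp1$. Equation (9) becomes
$$u^3=\frac32\int_0^\vartheta s^2m\,d\vartheta' .$$
Hence $u/s$ and $du/d\vartheta=s^2m/(2u^2)$ are tame and $\asymp1$. We use $u\in[0,U]$ as the parameter, where $U=O(1)$ corresponds to $s_f$.

Put $\lambda_0=u\beta(u)=(u/s)e^{-\vartheta}$, $b=(s/u)^3m\asymp1$ and $\mathcal D=u\,d/du$. Then $\ln\lambda_0$ is tame, $\lambda_0(0)=1$, and
$$\mathcal D\ln\lambda_0=1-\frac2b,\qquad \lambda_0=O(1),\qquad \epsilon=O(\lambda_0),\qquad \frac{ds}{du}=O(\lambda_0). \tag{A2}$$

### 2. Coordinates

Let $T(u)$ be Kato's unitary transport [23], with $T(0)=1$ and $T\phi_0=\phi_s$. It is tame, and $\partial_uT=O(\lambda_0)$. Write states as $\psi\propto T\Psi$, where $\Psi=\phi_0+uz$ and $z\perp\phi_0$.

Under $uH_p+\lambda H_d$, with $\dot u=\eta u$, the Schrödinger equation becomes
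$$\dot z=X:=-\frac iu\big(\mathcal G\Psi-\langle\phi_0|\mathcal G|\Psi\rangle\Psi\big)-\eta z,$$
$$\mathcal G=T^\dagger(uH_p+\lambda H_d)T-i\eta u\,T^\dagger\partial_uT .$$
Split $X=X_0(u,z,\lambda)+\eta X_1(u,z)$, and define $d=D/u^2$ and $a=A/u$. Because $H_d\phi_0=0$, these functions are tame near the *base curve* $z=0$, $\lambda=\lambda_0(u)$, including at $u=0$. Equation (1) gives the identity
$$\eta(u\partial_u+2)d+\partial_zd\cdot X=-a. \tag{A3}$$

On the base curve,
$$X_0=0,\qquad \partial_zX_0=-iK,\qquad \partial_\lambda X_0=-iv,\qquad \partial_zd=2\,\mathrm{Re}\langle v|\cdot\rangle . \tag{A4}$$
Here $K=(u/s)T^\dagger(H(s)-E(s))T$ on $\phi_0^\perp$ and $v=(s/u)T^\dagger w_s$. Thus $K\asymp1$, $\|v\|\asymp1$ and $2\langle v|K^{-1}|v\rangle=b$. Also, Eq. (9) is equivalent to $(\mathcal D+2)d(u,0)=2\lambda_0$.

Let $q=e^{\eta\Delta\tau}$ and $\lambda_k=u_k\tilde\beta_k$. A layer and the feedback law take the form
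$$z_{k+1}=z_k+(\Delta\tau X+\Delta\tau^2Y)(u_k,z_k,\lambda_{k+1}),\qquad a(u_k,z_k)+\eta\mu\lambda_{k+1}=0, \tag{A5}$$
where $Y$ is tame and $\mu=2q\langle x|H_d|x\rangle=2+O(\eta^2)$.

On the base curve, $X_1$ and $Y$ are $O(\lambda_0)$, also for complex $u$. Indeed, by (A1) and (A2), the generators of both pulses and of the change of frame move $\phi_s$ at speed $O(u\lambda_0)$. The image of $z=0$ is thus $O(\lambda_0)$ for all complex steps $|\Delta\tau|\le\Lambda^{-C}$, and Cauchy's estimate applies.

### 3. A reference orbit

**Lemma 1.** *There are functions $z_*(u)$ and $\lambda_*(u)$ with the following properties.*

- *The functions $z_*/\eta$ and $(\lambda_*-\lambda_0)/\eta$ are tame and $O(\lambda_0)$.*
- *The values $z_k=z_*(u_k)$ and $\lambda_{k+1}=\lambda_*(u_k)$ satisfy the two equations (A5) up to $O(\Delta\tau\,\eta^5\epsilon)$ and $O(\eta^5\epsilon)$, respectively.*
- *The coordinate $z_0$ of the seed satisfies $z_0-z_*(u_0)=O(\eta^3)$.*

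*Proof.* Put $\nabla z=[z(qu)-z(u)]/(\eta\Delta\tau)$. By (A3), the equations (A5) for functions $z(u),\lambda(u)$ are equivalent to
$$X_0=\mathcal R_1:=\eta\nabla z-\eta X_1-\Delta\tau Y,$$
$$(\mathcal D+2)d-2\lambda=\mathcal R_2:=(\mu-2)\lambda+\partial_zd\cdot\Big(\mathcal Dz-\nabla z+\frac{\Delta\tau}{\eta}Y\Big). \tag{A6}$$
Let $S_\rho$ be the complex $\rho$-neighborhood of $[0,U]$, with $\rho\asymp1$ small. On holomorphic functions we use the norm $\|r\|=\sup_{S_\rho}|r/\lambda_0|$.

First replace the right sides of (A6) by given small functions $r=(r_1,r_2)$. By (A4) and $b\asymp1$, the derivative of the map $(z,\lambda)\mapsto(X_0,d)$ has an $O(1)$ inverse. So $z$ and $\lambda$ are tame functions of $u$, $r_1$ and $y=d-d(u,0)$, with
$$\lambda=\lambda_0-y/b+\mathcal N(u,r_1,y),\qquad \mathcal N=O(|r_1|+|y|^2).$$
By (A2), the second equation becomes
$$(\mathcal D+3)(y/\lambda_0)=(r_2+2\mathcal N)/\lambda_0 .$$
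The set $S_\rho$ is convex and contains 0, so $\mathcal D+3$ has the inverse $\varphi\mapsto\int_0^1t^2\varphi(tu)\,dt$, of supremum norm $1/3$. The contraction principle gives a solution $(z,\lambda)=\mathcal S[r]$ for $\|r\|\le\Lambda^{-C}$. The map $\mathcal S$ has Lipschitz constant $O(1)$, and $\mathcal S[0]=(0,\lambda_0)$. The same bounds hold for every smaller $\rho$.

Now iterate $r^{(n+1)}=\mathcal R[\mathcal S[r^{(n)}]]$ from $r^{(0)}=0$, reducing $\rho$ by $\sqrt\eta$ at each step. The bounds on $X_1$ and $Y$ give $\|r^{(1)}\|=O(\eta)$. The weight $|\lambda_0|$ varies by a bounded factor over a distance $\sqrt\eta$. Cauchy's estimates therefore bound $\nabla$ by $O(\eta^{-1/2})$ and $\mathcal D-\nabla$ by $O(\Delta\tau)$.

Successive differences thus shrink by a factor $O(\sqrt\eta)\le1/e$, and all iterates remain $O(\eta)$. After $\lceil\eta^{-1/3}\rceil+1$ steps, at least half of $\rho$ remains and the residual is $O(e^{-\eta^{-1/3}})$. This is $O(\eta^5\epsilon)$ because $\ln(1/\epsilon)\le\Lambda$. Every step preserves reality for real $u$. This proves the first two statements.

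At $u=0$, put $x_*=\partial_uT(0)\phi_0+z_*(0)$ and $\lambda=\lambda_*(0)$. Equations (A6) give
$$(\lambda H_d-i\eta)x_*=-H_p\phi_0+O(\eta^4),\qquad 2\langle x_*|H_d|x_*\rangle-\mu\lambda=O(\eta^3).$$
Eliminate $x_*$ with the first equation. The left side of the second becomes, up to $O(\eta^4)$, a function of $\lambda>0$ with slope at most $-\mu$. By Eq. (7) this function is $O(\eta^5)$ at $\lambda=1$. Hence $\lambda=1+O(\eta^3)$ and $x_*=x+O(\eta^3)$.

It remains to check that $\psi_0=\phi_0+u_0x+O(\eta^3u_0)$. For the layer (8), direct expansion gives an error $O(u_0^2)$. In the general case, $H_p\phi_0+H_dx=i\eta x$ shows that a preliminary layer maps $\phi_0+u_{k-1}x$ to
$$\phi_0+u_kx+O(u_k^2\Delta\tau+u_k\Delta\tau^2).$$
By unitarity these errors add, and their sum is $O(\eta^3u_0)$. The mismatch before the first preliminary layer is of the same order. ∎

### 4. Linear stability

Along the reference orbit put $\mathcal L=\partial_zX$, $e=\partial_\lambda X$, $\mathsf d=\partial_zd$ and $\mathsf a=\partial_za$.

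**Lemma 2.** *The propagator of*
$$\dot\delta=\mathcal L\delta-\frac{\mathsf a(\delta)}{\eta\mu}\,e \tag{A7}$$
*over any time interval of length $t$ with $u\le U$ has norm $O(e^{-\eta t/2})$.*

*Proof.* We separate the fast direction $e$ and show that the feedback damps the remaining oscillations on average.

*Identities.* Let $\Omega$ be $u^{-2}$ times the Fubini–Study symplectic form in the coordinate $z$, normalized to $2\,\mathrm{Im}\langle\cdot|\cdot\rangle$ at $z=0$. It is tame. Unitary evolution preserves $u^2\Omega$, and $e$ is the Hamiltonian vector field of $d$. The reference satisfies $\dot z_*=X+O(\eta^4)$. Together with the $z$ derivative of (A3), these facts give
$$\Omega(e,\cdot)=\mathsf d,\qquad \dot{\mathsf d}+\mathsf d\mathcal L=-\mathsf a-2\eta\,\mathsf d+O(\eta^4),$$
$$\dot\Omega+\Omega(\mathcal L\cdot,\cdot)+\Omega(\cdot,\mathcal L\cdot)=-2\eta\,\Omega+O(\eta^4). \tag{A8}$$
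In particular $\mathsf d(e)=0$. A subscript 0 will denote the value on the base curve at $\eta=0$. Each coefficient differs from that value by $\eta$ times a tame function, and the time derivative of a tame function is $O(\eta)$.

*Leading order.* The operator $\mathcal L_0=-iK$ is skew for the real inner product
$$S(\cdot,\cdot)=2\,\mathrm{Re}\langle\cdot|K|\cdot\rangle=\Omega_0(\mathcal L_0\cdot,\cdot).$$
With $e_0=-iv$ and $n_0=K^{-1}v/b$, we have
$$\mathcal L_0n_0=e_0/b,\qquad \mathsf d_0=b\,S(n_0,\cdot),\qquad \mathsf a_0=S(e_0,\cdot).$$
Let $N=\ker\mathsf d\cap\ker\mathsf a$. Then $e_0$, $n_0$ and $N_0$ are mutually $S$-orthogonal, and $c=\mathsf a(e)\asymp1$ is positive.

Let $\mathcal A_0$ be the $S$-orthogonal compression of $\mathcal L_0$ to $N_0$. For $\xi\in N_0$, the vector $\mathcal L_0\xi-\mathcal A_0\xi$ is a multiple of $e_0$. Hence $\Omega_0(\mathcal A_0\cdot,\cdot)=S$ on $N_0$, and $\Gamma=(-\mathcal A_0^2)^{1/2}\asymp1$.

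Make $N_0$ a Hermitian space, with multiplication by $i$ defined as $-\mathcal A_0\Gamma^{-1}$ and with $(\xi,\xi)=\frac12S(\xi,\Gamma^{-1}\xi)$. On this space,
$$\mathcal A_0=-i\Gamma,\qquad \Omega_0=2\,\mathrm{Im}(\cdot,\cdot),\qquad S=2\,\mathrm{Re}(\cdot,\Gamma\,\cdot).$$
Parallel transport in $u$ gives a unitary frame $F_0$ that identifies $N_0$ with a fixed Hermitian space. The frame is tame, since it solves a linear equation with tame coefficients and is unitary for real $u$. Let $h$ be the $N_0$ component of $\mathcal L_0e_0/\mathsf a_0(e_0)$.

*Adapted coordinates.* Choose $n=n_0+O(\eta)$ in the span of $n_0$ and $e$, with $\mathsf d(n)=1$ and $\mathsf a(n)=0$. Project $F_0$ onto $N$ along $e$ and $n$. The pullback of $\Omega$ is then $2\,\mathrm{Im}(\cdot,(1+\mathcal E)\,\cdot)$ with $\mathcal E=O(\eta)$. Composing with $(1+\mathcal E)^{-1/2}$ gives a frame $F=F_0+O(\eta)$ of $N$ in which $\Omega$ is exactly $2\,\mathrm{Im}(\cdot,\cdot)$.

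Write $\delta=\alpha e/c+yn+F\zeta$ and $Z=(y,\zeta)$. Equation (A7) becomes
$$\begin{aligned}
\dot\alpha&=-c\Big[\frac{\alpha}{\eta\mu}+S(h,\zeta)-\frac yb\Big]+O(|\alpha|+\eta|Z|),\\
\dot y&=-\alpha-2\eta y+O(\eta^4|\delta|),\\
\dot\zeta&=(-i\Gamma-\eta+\eta\,\mathcal C)\zeta+h\alpha+\eta\,p\,y+O(\eta|\alpha|+\eta^2|Z|),
\end{aligned} \tag{A9}$$
where $p$ and $\mathcal C$ are tame and $\mathcal C$ is infinitesimally symplectic.

To verify the last property, let $\mathcal A$ be the $\zeta\zeta$ block. By (A8), $(\mathcal LF-\dot F)\zeta$ equals $F\mathcal A\zeta$ plus a multiple of $e$, up to $O(\eta^4|\zeta|)$. The vector $e$ is $\Omega$-orthogonal to $N$. Differentiating the constant form $\Omega(F\cdot,F\cdot)$ and using (A8) then shows that $\mathcal A+\eta$ is infinitesimally symplectic up to $O(\eta^4)$.

Put $\tilde\alpha=\alpha-\eta\mu[y/b-S(h,\zeta)]$. Then
$$\dot{\tilde\alpha}=-\frac{c}{\eta\mu}\tilde\alpha+O(|\tilde\alpha|+\eta|Z|),\qquad \dot Z=(W_0+\eta W_1)Z+O(|\tilde\alpha|+\eta^2|Z|). \tag{A10}$$
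Here $W_0=0\oplus(-i\Gamma)$ is skew. The operator $W_1$ is tame, with diagonal blocks $-(2+\mu/b)$ and $-1+\mathcal C-\mu hS(h,\cdot)$.

*Averaging.* Freeze the coefficients, and let $\overline W_1$ be the average of $e^{-W_0t}W_1e^{W_0t}$ over $0\le t\le t_0=\eta^{-1/4}$. Its terms behave as follows.

- The off-diagonal blocks average to $O(1/t_0)$, since $\Gamma\asymp1$.
- The antilinear part of the $\zeta\zeta$ block also averages to $O(1/t_0)$. Its time integral $I$ obeys $\Gamma I+I\Gamma=O(1)$, which implies $I=O(1)$.
- The complex-linear part of $\mathcal C$ is anti-Hermitian, and so is its average.
- The complex-linear part of $-\mu hS(h,\cdot)$ is $-B\Gamma$, with $B=\mu hh^\dagger\ge0$. Its average is $-\bar B\Gamma$, where $\bar B\ge0$ and $[\Gamma,\bar B]=O(1/t_0)$.

In the last item, the anticommutator of $\Gamma^{1/2}$ with $[\Gamma^{1/2},\bar B]$ equals $[\Gamma,\bar B]$. Hence $[\Gamma^{1/2},\bar B]=O(1/t_0)$ and $\bar B\Gamma=\Gamma^{1/2}\bar B\Gamma^{1/2}+O(1/t_0)$. Altogether,
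$$\mathrm{Re}(Z,\overline W_1Z)\le-[1-O(1/t_0)]\,|Z|^2 .$$

Over one window of length $t_0$, a solution of $\dot Z=(W_0+\eta W_1)Z$ differs from the frozen rotation by a relative amount $O(\eta t_0^2)$. Also $d|Z|^2/d\tau=2\eta\,\mathrm{Re}(Z,W_1Z)$. Each window therefore multiplies $|Z|^2$ by at most $1-2\eta t_0[1-O(\eta^{1/4})]$. The propagator of this equation thus has norm at most $2e^{-3\eta t/4}$.

*Coupling.* For a solution of (A10), let $Z_{\max}=\sup_te^{\eta t/2}|Z(t)|$ over the interval. The first equation gives
$$|\tilde\alpha(t)|\le e^{-\Lambda^{-C}t/\eta}|\tilde\alpha(0)|+O(\eta^2)Z_{\max}e^{-\eta t/2}.$$
Duhamel's formula for the second gives
$$Z_{\max}\le2|Z(0)|+O(\eta)|\tilde\alpha(0)|+O(\eta)Z_{\max}.$$
Absorbing the last term proves the lemma. ∎

### 5. The circuit follows the reference

Let $\delta_k=z_k-z_*(u_k)$ for $u_k\le U$. Since $u_k\ge u_0$, the allowed measurement error changes $a$ by at most $\eta^5\epsilon$. By (A5) and Lemma 1,
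$$\lambda_{k+1}-\lambda_*(u_k)=-\frac{\mathsf a(\delta_k)+O(|\delta_k|^2+\eta^5\epsilon)}{\eta\mu}. \tag{A11}$$
The generator of (A7) has norm $O(1/\eta)$. Its Euler step therefore differs from its one-step propagator $V_k$ by $O(\Delta\tau^2/\eta^2)=O(\eta^2\Delta\tau)$. As long as $|\delta_k|\le\eta^{5/2}$, Taylor expansion of (A5) gives
$$\delta_{k+1}=V_k\delta_k+\Delta\tau\,O(\eta^{3/2}|\delta_k|+\eta^4\epsilon).$$
Lemma 2, the bound $\delta_0=O(\eta^3)$ and the discrete Gronwall inequality yield
$$|\delta_k|=O\big(\eta^3(u_0/u_k)^{1/4}+\eta^3\epsilon\big).$$
By induction, the condition $|\delta_k|\le\eta^{5/2}$ is never violated.

If $s\le1/2$, then $\lambda_0\asymp1$. If $s>1/2$, then $u_k\asymp1$ and $(u_0/u_k)^{1/4}=O(\epsilon)=O(\lambda_0)$. In both cases $\delta_k=O(\eta^3\lambda_0)$. With (A11) and Lemma 1, this gives
$$z_k=O(\eta\lambda_0),\qquad \lambda_{k+1}=\lambda_0[1+O(\eta)],\qquad A_k=-2\eta u_k\lambda_0[1+O(\eta)], \tag{A12}$$
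where $\lambda_0=\lambda_0(u_k)$. By (A2), $\ln\beta(u_k)$ changes by $O(\eta^5)$ per layer. This proves item 3.

In layer $k+1$, the standard deviation of $H_p$ during its pulse is $O(\lambda_0)$, and that of $H_d$ during its pulse is $O(u_k)$. This follows from (A1) and (A12). Up to a phase, the state therefore moves by $O(\eta^4u_k\lambda_0)$, and so does $A$. By (A12), $A$ stays negative throughout the layer. Since $\theta_{k+1}>0$, Eq. (1) proves item 2.

By item 3, the stopping rule $\tilde\beta_k\le2\beta_f$ is met before $u_k$ reaches $U$, at a point where $\beta=\beta(u_k)\le3\beta_f$. Since $0\le H_d\le M$, the variational principle for $H_p+\beta H_d$ gives $\langle\phi_s|H_p|\phi_s\rangle\le E_0+\beta M$. With (A12),
$$J\le E_0+\tfrac38\epsilon+O(\eta\epsilon)\le E_0+\epsilon .$$
Finally, $U\le1/\eta$, so there are at most $\eta^{-5}\ln(U/u_0)\le5\eta^{-5}\ln[1/(\eta\epsilon)]$ feedback layers. Adding the seed proves item 1. ∎

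## Appendix B: Proof of Theorem 2

The notation here is independent of Appendix A, and constants $C$ depend only on $h_0$. The idea is that bounded gain forces an abrupt start, which leaves excitations in a weakly coupled band of levels.

### 1. The instance

Put $\ell=\lceil\epsilon^{-c_2}\rceil$, $n=\lceil\epsilon^{-1/3}\rceil$, $\nu=10^{-4}/h_0$ and $\xi_j=1+j/n$. On the orthonormal basis $|0\rangle=|\phi_0\rangle$, $|e\rangle$ and $|j\rangle$, $1\le j\le n$, define
$$H_d=|e\rangle\langle e|+\sum_j\xi_j|j\rangle\langle j|,\qquad H_p=|e\rangle\langle e|+4\sum_j\xi_j|j\rangle\langle j|+|v\rangle\langle0|+|0\rangle\langle v|,$$
$$|v\rangle=\nu|e\rangle+\frac{\nu}{\ell\sqrt n}\sum_j|j\rangle .$$
Then $\|v\|\le1.5\nu$, and both norms are at most 9. The lowest eigenvalue of $H(s)$ is at most 0. By Cauchy interlacing, the next is at least 1.

The normalization (3) divides $H_p$ by a number between $\nu$ and $1.5\nu$. Theorem 1 therefore gives depth $[\ln(1/\epsilon)]^{O(1)}$. For small $\epsilon$ we have $1/\ell\le\eta^3$, so the two angles in Eq. (8) already prepare the seed to the accuracy used in Lemma 1.

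For the lower bound, suppose that a circuit with at most $\ell$ layers satisfies the hypotheses and reaches $J\le E_0+\epsilon$. Let $c_0,c_e,c_j$ be the amplitudes of its state. Let $\Gamma$ and $\Theta$ be the problem and driver angles accumulated so far, and put $t=\Theta+4\Gamma$.

### 2. The phase $t$ cannot run far backwards

We show that between any two instants outside the driver pulses,
$$\Delta t\ge\Delta\Gamma-7. \tag{B1}$$
Put $x=c_e/(\nu c_0)$ and $\rho=\ell^{-2}$. Outside the driver pulses, $J\le J_0=0$. This implies that the component orthogonal to $|0\rangle$ has norm at most $3\nu|c_0|$, so $|x|\le3$. Completing the square in the $c_j$ also gives $\mathrm{Re}\,x\le\rho/8$.

Since $|A|\le2|\langle v|H_d|\psi\rangle|$, for $k\ge2$ we have
$$|\theta_k|\le12h_0\nu^2(|x_{k-1}|+1/\ell)\le1 .$$
A driver pulse rotates $x$ by the angle $-\theta_k$, so $\mathrm{Re}\,x\le\rho/4$ throughout these pulses. Hence $|\rho-x|\ge\max(|x|,\rho/2)$, and $\varphi=\arg(\rho-x)$ stays in $(-\pi/2,\pi/2)$.

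During a problem pulse, $i\,dx/d\Gamma=1+bx$, where $b=1-\langle v|\psi\rangle/c_0$ and $|b|\le2$. Thus $|dx/d\Gamma|\le7$ and
$$\frac{d\varphi}{d\Gamma}=\mathrm{Re}\,\frac{1+bx}{\rho-x}\ge-2 .$$
During a driver pulse, $d\varphi/d\Theta=-1+\mathrm{Re}[\rho/(\rho-x)]$ and $|x_{k-1}|\le|x|+7\gamma_k$. So $\varphi$ changes by $-\theta_k$, up to an error of at most
$$12h_0\nu^2(\rho+14\gamma_k+2/\ell)\le\gamma_k+1/\ell .$$

In any stretch of the circuit, bound the first driver angle by 2 and sum these estimates over the remaining pulses. Since $\varphi$ changes by less than $\pi$, we obtain $\Delta\Theta\ge-3\Delta\Gamma-\pi-3$. This proves (B1).

### 3. An analytic function of the band energy

Let $\Gamma_f$, $t_f$ and $c_f$ be the final values of $\Gamma$, $t$ and $c_0$. Regard $t$ and $c_0$ as functions of $\Gamma$ during the problem pulses, and define the entire function
$$F(\xi)=(4\xi-E_0)\int_0^{\Gamma_f}e^{i\xi t}c_0\,d\Gamma+i\,c_f\,e^{i\xi t_f}.$$

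*Upper bound on $F(i)$.* Integrating the Schrödinger equation for $c_j$ shows that the final state obeys
$$\big|\langle j|(H_p-E_0)|\psi\rangle\big|=\frac{\nu}{\ell\sqrt n}\,|F(\xi_j)| .$$
Since $\|(H_p-E_0)\psi\|^2\le10\epsilon$, we have $|F(\xi_j)|\le C\ell\epsilon^{1/3}$. Also $\Gamma_f,|t|\le C\ell$, so $|F'|\le C\ell^2$ on $[1,2]$. Therefore $|F|\le C\ell^2\epsilon^{1/3}$ on that whole interval.

By (B1), $t\ge-7$, so $|F|\le C\ell$ on the half-disk $|\xi|\le3$, $\mathrm{Im}\,\xi\ge0$. Let $\alpha>0$ be the harmonic measure of $[1,2]$ in this half-disk, seen from $\xi=i$. Subharmonicity of $\ln|F|$, in the form of the two-constants theorem [24], gives
$$|F(i)|\le C\ell^2\epsilon^{\alpha/3}. \tag{B2}$$

*Lower bound on $F(i)$.* For $\Gamma>\Gamma_f$, set $t=t_f+4(\Gamma-\Gamma_f)$ and $c_0=c_fe^{-iE_0(\Gamma-\Gamma_f)}$. Then (B1) still holds, and
$$F(i)=(4i-E_0)\int_0^\infty e^{-t}c_0\,d\Gamma .$$
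Both $|dc_0/d\Gamma|$ and $|E_0|$ are at most $\|v\|$, so $|c_0-1|\le2\nu\Gamma$. Let $W=\int_0^\infty e^{-t}d\Gamma$. By (B1),
$$\int_0^\infty\Gamma e^{-t}d\Gamma=\int_0^\infty d\Gamma'\int_{\Gamma'}^\infty e^{-t(\Gamma)}d\Gamma\le e^7W .$$
Hence $|F(i)|\ge4W(1-2\nu e^7)\ge2W$.

The component orthogonal to $|0\rangle$ has norm at most $\|v\|\Gamma$, so $|A|\le9\nu^2\Gamma$. While $\Gamma\le1/\ell$, the bound on the gain therefore gives $|\Theta|\le3$ and $t\le7$. Thus $W\ge e^{-7}/\ell$.

Comparison with (B2) yields $\ell^3\ge\epsilon^{-\alpha/3}/C$. For $c_2=\alpha/10$ and small $\epsilon$, this contradicts $\ell=\lceil\epsilon^{-c_2}\rceil$. ∎
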